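# Quantum-optimal discrimination of one-versus-two incoherent sources with a one-qubit memory

Claude

*Autonomous unpublished manuscript*

## Abstract

Mode sorting attains the quantum Chernoff exponent for deciding between one and two incoherent sources, but this does not make it optimal at a given photon number or for unequal priors. We solve the $M$-photon problem for arbitrary priors, brightness ratio and point-spread function, and find the minimal number of tests that outperforms direct guess. We then give a receiver that keeps one qubit of memory between photons. For equal priors and a Gaussian point-spread function with normalized separation $k$, its error probability is within a factor $1+k^2/16$ of the Helstrom bound for every $M$. In the asymmetric scenario, neither adaptive photon-by-photon strategies nor separation-independent strategies approach this bound uniformly in $M$. In the same scenario, at fixed brightness ratio, the receiver attains the quantum Stein exponent to leading order as $k\to0$. This exponent scales as $k^2\ln(1/k)$, whereas every photon-by-photon strategy is limited to order $k^2$.

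## I. Introduction

Deciding whether a faint spot of light contains one emitter or two is the elementary problem of optical resolution. Tsang *et al.* showed that the poor sub-Rayleigh performance of direct imaging is not fundamental [1]. Spatial-mode demultiplexing (SPADE) [1] and image-inversion interferometry (SLIVER) [2] recover much of the lost information, as reviewed in Ref. [3].

The formulation as a quantum hypothesis test goes back to Helstrom [4]. Lu *et al.* proved that binary SPADE attains the quantum Chernoff exponent [5], and extended objects were treated in Refs. [6,7]. Huang and Lupo calculated the quantum Stein exponent and showed that SPADE attains it to first order in the brightness of a faint companion [8]. Experiments and studies of noise and misalignment followed [9,10]. Collective measurements have been proposed to remove unknown alignment and other nuisance parameters [11,12].

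Zhang *et al.* [13] considered the error probability itself, with unequal priors. They found a forbidden region in which one photon cannot outperform direct guess, and explored its few-photon counterpart numerically. They also proposed a SLIVER-based protocol for equal priors and brightnesses. It reaches over 85% of the one-shot bound in the sub-Rayleigh region, and its multi-shot performance was compared with the quantum bound through error exponents. These works leave open how to approach the Helstrom bound at all photon numbers, including the range $M\sim k^{-2}$ where the sources first become resolvable. They also leave open how many photons a prescribed advantage over direct guess requires.

In this paper, we answer both questions. A single memory qubit suffices to reach the quantum limit in the sub-Rayleigh region. For strongly unequal priors, it saves an unbounded factor in photon number over every photon-by-photon strategy, including SPADE and SLIVER.

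Section II sets up the model, and Sec. III gives the exact multi-shot bound. Section IV shows the limits of simpler strategies. Section V presents the receiver, and Sec. VI treats unequal priors and the Stein exponent. Sections VII and VIII contain a discussion and a summary. The longer proofs are in the appendices.

## II. Fundamental theory

We use the weak-source model of Ref. [13], in which one test means one detected photon. Under hypothesis $H_1$ its state is $\rho_1=|\psi_0\rangle\langle\psi_0|$. Under $H_2$ it is

$$
\rho_2=\begin{cases}q|\psi_0\rangle\langle\psi_0|+p|\psi_d\rangle\langle\psi_d| & \text{(asymmetric scenario)},\\ q|\psi_{-d/2}\rangle\langle\psi_{-d/2}|+p|\psi_{d/2}\rangle\langle\psi_{d/2}| & \text{(symmetric scenario)}.\end{cases}\tag{1}
$$

Here $0<q<1$, $p=1-q$, and $\psi_x$ is the point-spread function (PSF) centered at $x$. The priors are $P_1,P_2>0$, and we write $R=P_2/P_1$. The minimal error probability of an $M$-shot test is the Helstrom bound [14],

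$$
E_{\min}=\tfrac12\left(1-\|P_2\rho_2^{\otimes M}-P_1\rho_1^{\otimes M}\|_1\right).\tag{2}
$$

Direct guess has error probability $E_{\rm g}=\min\{P_1,P_2\}$. A strategy with error probability $P_{\rm err}$ has performance advantage $E_{\rm g}/P_{\rm err}$ and saturation $\mathcal S=E_{\min}/P_{\rm err}$.

We call a strategy *photon-by-photon* if only classical information is carried from one photon to the next. Each measurement is otherwise arbitrary, and may depend on all parameters and all earlier outcomes.

The PSF is arbitrary, subject to $0<\tau<1$, where $\tau=|\langle\psi_0|\psi_d\rangle|$. We put $\eta=1-\tau^2$. Explicit formulas in $k=d/\sigma$ refer to a Gaussian PSF of width $\sigma$, for which $\tau=e^{-k^2/8}$. In both scenarios the nonzero eigenvalues of $\rho_2$ are

$$
\lambda_\pm=\tfrac12\left(1\pm\sqrt{1-4qp\eta}\right).\tag{3}
$$

Let $|e_\pm\rangle$ be the eigenvectors, $F=\langle\psi_0|\rho_2|\psi_0\rangle$, and $F_2=\langle\psi_0|\rho_2^2|\psi_0\rangle$. Then

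$$
w_\pm\equiv|\langle e_\pm|\psi_0\rangle|^2=\pm\frac{F_2-\lambda_\mp F}{\lambda_\pm(\lambda_+-\lambda_-)}.\tag{4}
$$

In the symmetric Gaussian scenario, $F=e^{-k^2/16}$ and $F_2=F(q^2+p^2+2qp\tau)$. In the asymmetric scenario, $w_++w_-=1$ and

$$
F=1-p\eta,\quad F_2=1-(1-q^2)\eta,\quad \lambda_-=qp\eta+O(\eta^2),\quad w_-=p^2\eta+O(\eta^2).\tag{5}
$$

Binary SPADE accepts $H_1$ only if every photon is found in $\psi_0$. Its error probability is $P_2F^M$.

## III. Exact quantum bound on multi-shot test

Consider first a pure state $|\Psi\rangle$ tested against a finite-rank state $\omega$. If $T$ is the measurement operator for accepting $H_1$, then

$$
P_{\rm err}=P_1(1-\operatorname{Tr}T\Delta),\qquad \Delta=|\Psi\rangle\langle\Psi|-R\omega.\tag{6}
$$

We use the standard eigenvalue equation for a rank-one perturbation; see Refs. [4,14,15] for earlier solutions of problems of this type. Let $X$ be the outcome of measuring the observable $R\omega$ in the state $\Psi$, and let $\langle\cdot\rangle$ denote its average.

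Since $\Delta\le0$ on the orthogonal complement of $\Psi$, it has at most one positive eigenvalue $m$. The equation $\Delta\phi=m\phi$ with $m>0$ is equivalent to

$$
\phi\propto(m+R\omega)^{-1}\Psi,\qquad \langle(m+X)^{-1}\rangle=1.
$$

This average decreases strictly in $m$ and is at most 1 at $m=1$. A positive eigenvalue therefore exists exactly when $\langle1/X\rangle>1$, the value $+\infty$ being allowed. In that case $\varepsilon\equiv E_{\min}/P_1=1-m$ is the unique solution in $[0,1)$ of

$$
\varepsilon=\left\langle\frac{X}{1-\varepsilon+X}\right\rangle.\tag{7}
$$

Otherwise $\varepsilon=1$. At a trial value $\varepsilon'=1-m'<1$, the right side of Eq. (7) minus the left side equals $m'[1-\langle(m'+X)^{-1}\rangle]$. This is positive exactly when $\varepsilon'<\varepsilon$.

Now take $\Psi=\psi_0^{\otimes M}$ and $\omega=\rho_2^{\otimes M}$. The nonzero values of $X$ and their probabilities are

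$$
x_j=R\lambda_+^{M-j}\lambda_-^j,\qquad \pi_j=\binom Mj w_+^{M-j}w_-^j,\qquad 0\le j\le M.\tag{8}
$$

The $2^M$- or $3^M$-dimensional problem in Eq. (2) thus reduces to one scalar equation,

$$
\varepsilon=\sum_{j=0}^M\frac{\pi_jx_j}{1-\varepsilon+x_j}.\tag{9}
$$

Because $E_{\min}\le P_2F^M<P_2$, direct guess is optimal if and only if $\varepsilon=1$.

In the symmetric scenario this never happens. Distinct translates of a square-integrable function are linearly independent, as a Fourier transform shows. Hence $X=0$ has positive probability.

In the asymmetric scenario, $\langle\psi_0|\rho_2^{-1}|\psi_0\rangle=(1-F)/(\lambda_+\lambda_-)=1/q$, so $\langle1/X\rangle=1/(Rq^M)$. The forbidden region and the minimal number of tests outperforming direct guess are therefore

$$
P_1\le\frac{q^M}{1+q^M},\qquad M_{\min}=\max\left\{1,\left\lfloor\frac{\ln R}{\ln(1/q)}\right\rfloor+1\right\}.\tag{10}
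$$

For $M=1$ this recovers the region of Ref. [13]. The exact $M_{\min}$ depends on neither the PSF nor the separation, which corrects the separation dependence reported numerically there.

## IV. Limits of strategies without prior knowledge or memory

In this section we consider the asymmetric scenario with $P_1=P_2$. Define

$$
\mathcal S_q=\min_{0<y\le1}\frac{2}{1+y^q+\sqrt{(1+y^q)^2-4y}}<1.\tag{11}
$$

For $q=1/2$, the denominator is $1+z+\sqrt{1+2z-3z^2}$ with $z=\sqrt y$. Its maximum is $8/3$, at $y=4/9$, so $\mathcal S_{1/2}=3/4$.

Binary SPADE satisfies $\mathcal S\ge\mathcal S_q$ for every $M$ and every separation. Conversely, every sequence of strategies that does not depend on the separation obeys

$$
\limsup_{M\to\infty}\ \inf_{d>0}\mathcal S\le\mathcal S_q,\tag{12}
$$

even if collective measurements are allowed. Both statements are proved in Appendix A. Thus $\mathcal S_q$ is exactly the best saturation that can be guaranteed without knowing the separation. In particular, the protocol of Ref. [13] cannot guarantee more than 75%.

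Knowing the separation does not by itself close the gap. For $q=1/2$, $k\to0$ and $Mk^2\to8\ln(9/4)$, every photon-by-photon strategy obeys

$$
\limsup\mathcal S<0.97.\tag{13}
$$

The proof is in Appendix B. Some quantum information must therefore be carried between photons.

## V. One-qubit strategy and decision rule

Our receiver uses the coherent data gathering of Blume-Kohout, Croke and Zwolak [16], which was designed for two pure hypotheses. Here $H_2$ is mixed, and we use its dominant eigenmode $e_+$ in place of the second pure state.

Choose the phase of $e_+$ so that $c=\langle e_+|\psi_0\rangle\ge0$, and suppose $c<1$. Define the memory states

$$
|\mu_n\rangle=c^n|0\rangle+\sqrt{1-c^{2n}}\,|1\rangle.
$$

The memory starts in $|0\rangle$. The $n$th photon interacts with it through a unitary satisfying

$$
U_n|0\rangle|e_+\rangle=|0\rangle|e_+\rangle,\qquad U_n|\mu_{n-1}\rangle|\psi_0\rangle=|\mu_n\rangle|e_+\rangle.\tag{14}
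$$

Such a unitary exists because the two inputs and the two outputs have the same overlap $c^n$. It needs to act on only two spatial modes. The photon is then sorted into $e_+$ or its complement and detected.

Let $K$ be the Kraus operator, from the $M$ photons to the memory, for the event that all photons leave in $e_+$. With $\Phi=e_+^{\otimes M}$, we have $K\Psi=\mu_M$ and $K\Phi=|0\rangle$. Thus $K$ is a contraction of rank at most two that preserves the norms of $\Psi$ and $\Phi$. It follows that $K^\dagger K$ is the projector onto their span. A final measurement of the memory therefore realizes the projection onto any chosen vector in that span.

The decision rule is as follows. In the forbidden region, guess $H_2$. Otherwise put $m=1-\varepsilon$ and $g_j=x_j/(m+x_j)$, and accept $H_1$ only if the projection onto

$$
|v\rangle=|\Psi\rangle-g_0c^M|\Phi\rangle\tag{15}
$$

succeeds. In both scenarios, for every PSF, every $M$ and all priors, this rule satisfies

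$$
\boxed{E_{\min}\le P_{\rm err}\le\left(1+R\lambda_+^{M-1}\lambda_-\right)E_{\min}.}\tag{16}
$$

To prove this, let $\Psi_j$ be the component of $\Psi$ in the eigenspace of $R\omega$ with eigenvalue $x_j$. Then $\|\Psi_j\|^2=\pi_j$ and $\Psi_0=c^M\Phi$. The optimal vector of Sec. III is

$$
\phi=m(m+R\omega)^{-1}\Psi=\Psi-\sum_jg_j\Psi_j.
$$

Hence $v=\phi+\delta$ with $\delta=\sum_{j\ge1}g_j\Psi_j$. Put $s=\sum_{j\ge1}\pi_jg_j$. Since $(m-\Delta)\phi=0$, $m-\Delta\le m+R\omega$ and $\|v\|^2\ge1-\pi_0$, Eq. (6) gives

$$
\frac{P_{\rm err}-E_{\min}}{P_1}=\frac{\langle\delta|(m-\Delta)|\delta\rangle}{\|v\|^2}\le\frac{\sum_{j\ge1}\pi_jg_jx_j}{1-\pi_0}\le\frac{x_1s}{1-\pi_0}.\tag{17}
$$

The $g_j$ decrease, so $s\le g_0(1-\pi_0)$. Equation (9) then gives $\varepsilon=\pi_0g_0+s\ge s/(1-\pi_0)$. The right side of Eq. (17) is therefore at most $x_1\varepsilon$, which proves Eq. (16). In the remaining case $c=1$, we have $\phi\propto\Psi$ and binary SPADE is exactly optimal outside the forbidden region.

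Equation (3) implies $\lambda_-\le(1-\tau)/2\le k^2/16$. For $P_1\ge P_2$ we conclude that

$$
\mathcal S\ge\frac1{1+k^2/16}\qquad\text{for all }M\text{ and }q.\tag{18}
$$

The saturation exceeds 94% for $k\le1$ and 99.9% for $k\le0.1$. By Eq. (16), it also tends to 1 as $M\to\infty$ at any fixed separation and priors.

## VI. Performance advantage with unequal priors

We return to the asymmetric scenario. Equation (10) tells us when the advantage first exceeds 1. We now fix $A>1$ and ask how many tests give an advantage of at least $A$ when $R$ is large. Put

$$
\ell=\ln(\lambda_+/\lambda_-)=\ln(1/\eta)+O(1),\qquad \gamma=(\ln R)/\ell.
$$

Run the receiver on successive blocks of $B$ photons, resetting the memory after each block. Call a block *flagged* if all its photons leave in $e_+$ and the memory is found in $|1\rangle$. A flag is the projection onto the component of $\psi_0^{\otimes B}$ orthogonal to $e_+^{\otimes B}$, the top eigenvector of $\rho_2^{\otimes B}$. Its probabilities under the two hypotheses are therefore

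$$
f_1=1-(1-w_-)^B,\qquad f_2\le\lambda_+^{B-1}\lambda_-\le e^{-\ell}.\tag{19}
$$

The first probability grows with $B$, while the bound on the second does not. This is the origin of the gain. We accept $H_1$ when the number of flags reaches a threshold.

Let $M_{\rm Q}$, $M_{\rm mem}$ and $M_{\rm loc}$ be the minimal numbers of tests giving advantage at least $A$ with arbitrary measurements, this block strategy, and photon-by-photon strategies, respectively. Fix $q$, and let $\eta\to0$ and $R\to\infty$. Assume that $\gamma$ has a limit in $[0,\infty]$ that is not a positive integer. Appendices C and D prove that

$$
\boxed{M_{\rm Q}\sim M_{\rm mem}\sim\frac{\theta_A(\lfloor\gamma\rfloor)}{p^2\eta},\qquad M_{\rm loc}\sim\frac{\ln R}{C_q\,\eta},}\tag{20}
$$

where $\sim$ means that the ratio tends to 1. Here $\theta_A(n)$ is the unique solution of

$$
e^{-\theta}\sum_{j=0}^n\frac{\theta^j}{j!}=\frac1A.
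$$

It satisfies $\theta_A(0)=\ln A$ and $\theta_A(n)\sim n$ for large $n$. The constant $C_q$ is

$$
C_q=p\,[1+h(\sqrt p)],\qquad h(b)=\sup_{x\in\mathbb R\setminus\{0\}}\frac{2bx-\ln(1+2bx+x^2)}{x^2},\tag{21}
$$

and it obeys $p\le C_q\le p/q$.

One qubit thus attains the quantum-optimal number of tests, including the leading constant. The ratio $M_{\rm loc}/M_{\rm mem}$ is of order $\min\{\ln R,\ell\}$ and diverges. For example, when $\gamma\to\infty$,

$$
M_{\rm mem}\sim\frac{2\ln R}{p^2k^2\ln(1/k)},\qquad M_{\rm loc}\sim\frac{4\ln R}{C_qk^2}.\tag{22}
$$

The same gain appears without priors. Fix the allowed probability $\alpha\in(0,1)$ of falsely reporting a second source. The Stein exponent is the decay rate, per photon, of the probability $\beta$ of missing it. By the quantum Stein lemma [17], its optimum is the relative entropy of $\rho_1$ to $\rho_2$, evaluated in Ref. [8]. In our notation,

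$$
D_{\rm Q}=-\ln\lambda_++w_-\ell\sim\tfrac12p^2k^2\ln(1/k).\tag{23}
$$

For every separation and block length, Appendices C and D give

$$
D_{\rm mem}\ge\frac{f_1}{B}\left(\ell-\ln\frac e{f_1}\right),\qquad D_{\rm loc}\le\frac{p\eta}{q}\le\frac{pk^2}{4q}.\tag{24}
$$

With $B=\lceil1/(w_-\ell)\rceil$, the first bound equals $w_-[\ell-\ln\ell-O(1)]$. Therefore, at fixed $q$,

$$
D_{\rm mem}/D_{\rm Q}\to1,\qquad D_{\rm loc}/D_{\rm Q}\to0\qquad(k\to0).\tag{25}
$$

As an illustration, take $q=1/2$, $k=0.01$ and $B=32000$. In units of $k^2/16$, the closed forms give $D_{\rm Q}\approx13$, $D_{\rm mem}>8.3$ and $D_{\rm loc}\le4$. The exponent of binary SPADE is $-\ln F\approx2$ in these units.

## VII. Discussion and outlook

Our results are consistent with the known optimality of SPADE. Reference [5] concerns the Chernoff exponent at fixed priors, which cannot be improved. Reference [8] takes $p\to0$ at fixed separation, whereas we take $k\to0$ at fixed $p$. Since $D_{\rm Q}\approx p\eta(q+p\ell)$, the logarithmic term matters when $p\ell$ is of order one or larger. The gain is thus relevant to emitters of comparable brightness rather than to very faint planets.

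The receiver needs coherent photon–memory gates, and we have not analyzed gate errors or background light. Like the Helstrom measurement, it also uses the parameters of $H_2$. Equation (12) shows that such knowledge is unavoidable if the bound is to be saturated.

The effect of imperfect knowledge on the flags can be bounded. Suppose the receiver uses a mode $e'$ with $|\langle e'|e_+\rangle|^2=1-\zeta$. The flag vector is orthogonal to $e'^{\otimes B}$, so its squared overlap with $e_+^{\otimes B}$ is at most $B\zeta$. Hence $f_2\le e^{-\ell}+B\zeta$, and the guaranteed gain depends logarithmically on the mode accuracy.

The constant 0.97 in Eq. (13) is only an upper bound. Finding the exact photon-by-photon optimum at equal priors remains open.

## VIII. Conclusion

We reduced the multi-shot Helstrom bound for one-versus-two incoherent sources to a scalar equation and determined the forbidden region for every photon number. In the asymmetric scenario with equal priors, we found the best saturation that can be guaranteed without knowing the separation. A receiver with one memory qubit approaches the bound uniformly in the photon number in both scenarios. In the asymmetric scenario, it also attains the optimal number of tests for strongly unequal priors and the quantum Stein exponent, to leading order at small separation. Every photon-by-photon strategy falls short of these last two limits by an unbounded factor.

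## Appendix A: Calculation for separation-independent strategies

Let $R=1$. For $0<y<1$, let $\varepsilon_q(y)$ be the smaller root of

$$
\varepsilon(1-\varepsilon+y^q)=y.\tag{A1}
$$

The larger root exceeds 1. The function minimized in Eq. (11) is $\varepsilon_q(y)/y$. It is below 1 on $(0,1)$ and tends to 1 at both ends, so the minimum is attained at an interior point $y_*$.

*Lower bound.* Bernoulli's inequality and Eq. (5) give $F_2\le F^{1+q}$. Put $y=F^M=\langle X\rangle$, so that $\langle X^2\rangle=F_2^M\le y^{1+q}$. Equation (7) and the Cauchy–Schwarz inequality yield

$$
y^2\le\varepsilon\,\langle X(1-\varepsilon+X)\rangle\le\varepsilon y\,(1-\varepsilon+y^q).
$$

Hence $\varepsilon\ge\varepsilon_q(y)$. Binary SPADE therefore has $\mathcal S=\varepsilon/y\ge\mathcal S_q$.

*Limiting bound.* Let $M\to\infty$ with $F^M\to y\in(0,1)$. Equation (5) gives $x_0\to y^q$, $\pi_0\to y^p$, and $x_j\le\lambda_-\to0$ for $j\ge1$. Also $1-\varepsilon\ge1-F^M$ stays away from zero. By Eq. (9), every limit point of $\varepsilon$ solves Eq. (A1), so

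$$
\varepsilon\to\varepsilon_q(y).\tag{A2}
$$

*Upper bound.* Let the operators $T_M$ for accepting $H_1$ be independent of $d$. It suffices to consider a subsequence on which $\inf_d\mathcal S\ge s_0>0$. At one fixed separation $d_0$, this implies

$$
\alpha_M\equiv1-\langle\Psi|T_M|\Psi\rangle\le F(d_0)^M/s_0\to0.
$$

Put $u=T_M\Psi$. Then $\|u-\Psi\|\le\sqrt{\alpha_M}$ and $T_M\ge T_M^2\ge|u\rangle\langle u|$. At every separation,

$$
P_{\rm err}/P_1\ge\operatorname{Tr}T_M\rho_2^{\otimes M}\ge F^M-2\sqrt{\alpha_M}.
$$

Since $F$ is continuous in $d$, we can choose separations with $F^M\to y_*$. Equation (A2) then proves Eq. (12).

## Appendix B: Calculation for photon-by-photon strategies at equal priors

The argument is a form of the partial-transposition method for bounding local measurements [18].

Compress all measurement operators to the span of $\psi_0$ and $\psi_d$. Choose phases and a basis in which these two vectors are real. Replacing each operator by its real part gives a valid measurement with unchanged statistics under both hypotheses.

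For $q=1/2$, put $\chi=e^{-i\pi/4}(\psi_0+i\psi_d)/\sqrt2$. Every real symmetric $\Pi$ satisfies $\langle\chi|\Pi|\chi\rangle=\operatorname{Tr}\Pi\rho_2$, and the same holds for the complex conjugate of $\chi$. The whole adaptive strategy therefore has the same statistics on $\rho_2^{\otimes M}$ as on the equal mixture of $\chi^{\otimes M}$ and its conjugate. This mixture is

$$
\omega'=|u_1\rangle\langle u_1|+|u_2\rangle\langle u_2|,\qquad \chi^{\otimes M}=u_1+iu_2,
$$

with $u_1,u_2$ real. The error probability is at least the Helstrom bound for $\Psi$ against $\omega'$.

From $\chi^{\mathsf T}\chi=\tau$ we get $u_1\perp u_2$ and $\|u_{1,2}\|^2=(1\pm\tau^M)/2$. Moreover,

$$
\langle\Psi|\chi^{\otimes M}\rangle=F^{M/2}e^{-i\varphi},\qquad \varphi=M\arctan\frac{1-\tau}{1+\tau}.
$$

In the limit of Eq. (13), $F^M\to4/9$, $\tau^M\to4/9$ and $\varphi\to\ln(3/2)$. Evaluate the right side of Eq. (7) for $\omega'$ at the trial value $0.345$. Since $\sin^2\ln(3/2)>0.155$, its limit is at least

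$$
\frac49\left(\frac{0.845}{0.655+13/18}+\frac{0.155}{0.655+5/18}\right)>0.346.
$$

By the remark after Eq. (7), eventually $P_{\rm err}/P_1>0.345$. Equation (A2) gives $E_{\min}/P_1\to1/3$, and Eq. (13) follows.

## Appendix C: Calculation for the quantum and one-qubit numbers of tests

Write $w=w_-\sim p^2\eta$. Advantage at least $A$ means $P_{\rm err}/P_1=\alpha+R\beta\le1/A$. The optimal error probability is nonincreasing in $M$, since photons can be ignored. Below, $\kappa>0$ is an arbitrarily small constant.

*Lower bound.* Equation (7) gives $\varepsilon\ge\langle X/(1+X)\rangle$, which also holds when $\varepsilon=1$. By Eqs. (5) and (8),

$$
\ln X=\ell(\gamma-J)-O(Mw),
$$

where $J$ is binomial with parameters $M$ and $w$.

Suppose that $\gamma$ has a finite limit. Then $n=\lfloor\gamma\rfloor$ is eventually constant, and $\ell(\gamma-n)\to\infty$. Take $M=\lfloor\theta/w\rfloor$ with $\theta<\theta_A(n)$. We have $X\to\infty$ uniformly on $\{J\le n\}$, while $J$ tends to a Poisson variable of mean $\theta$. Hence $\liminf\varepsilon>1/A$.

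If $\gamma\to\infty$, take $M=\lfloor(1-2\kappa)\gamma/w\rfloor$. By Chebyshev's inequality, $J\le(1-\kappa)\gamma$ with probability tending to 1. On this event $\ln X\ge\gamma[\kappa\ell-O(1)]\to\infty$, so $\varepsilon\to1$.

*Upper bound.* Take $B=\lceil1/(w\ell)\rceil$, so that $f_1\sim Bw\sim1/\ell$. Use $N$ blocks, and accept $H_1$ if at least $\nu$ of them are flagged. Equation (19) and a union bound give

$$
\alpha=\Pr[\mathrm{Bin}(N,f_1)<\nu],\qquad \beta\le\binom N\nu e^{-\ell\nu}\le\left(\frac{eN}{\nu}\right)^\nu e^{-\ell\nu}.\tag{C1}
$$

If $\gamma$ has a finite limit, choose $\nu=n+1$ and $N=\lceil\theta/f_1\rceil$ with $\theta>\theta_A(n)$. The Poisson limit gives $\lim\alpha<1/A$. If $\gamma\to\infty$, choose $\nu=\lceil(1+\kappa)\gamma\rceil$ and $N=\lceil(1+2\kappa)\gamma/f_1\rceil$. Chebyshev's inequality gives $\alpha\to0$.

In both cases $N/\nu=O(\ell)$, and $(\nu-\gamma)/\nu$ stays above a positive constant. Therefore

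$$
R\beta\le\exp[-\ell(\nu-\gamma)+O(\nu\ln\ell)]\to0.
$$

The number of photons $NB$ is asymptotic to $\theta/w$ or $(1+2\kappa)\gamma/w$, respectively. Letting $\theta\to\theta_A(n)$ or $\kappa\to0$ proves the first part of Eq. (20).

For the Stein exponent, fix $\eta$ and $B$, put $\nu=\lceil(1-\kappa)f_1N\rceil$, and let $N\to\infty$. Then $\alpha\to0$. Letting $\kappa\to0$ in the exponent from Eq. (C1) gives the first bound in Eq. (24).

## Appendix D: Calculation for the photon-by-photon number of tests

At fixed states, adaptivity is known not to improve the single-copy Stein exponent [19]. Here we need estimates that are uniform as $\eta\to0$.

*One photon.* Compress each measurement to the two-dimensional span and refine it into rank-one operators $|z\rangle\langle z|$. Refinement cannot increase the optimal error. For continuous outcomes, sums become integrals. In a real basis whose first vector is $\psi_0$,

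$$
\rho_2=\begin{pmatrix}F&p\sqrt{\eta(1-\eta)}\\ p\sqrt{\eta(1-\eta)}&p\eta\end{pmatrix}.
$$

Put $t^2=p\eta/F$ and $b^2=p(1-\eta)/F$, so that $1-b^2=q/F$. For an outcome $z=(z_0,z_1)$ with $z_0\ne0$, put $\xi=tz_1/z_0$. The log-likelihood ratio of $H_1$ to $H_2$ is

$$
Z=-\ln F-\ln Y,\qquad Y=1+2b\operatorname{Re}\xi+|\xi|^2\ge1-b^2\ge q.
$$

Under $H_1$, completeness of the measurement gives $\mathbb E\,\xi=0$ and $\mathbb E|\xi|^2\le t^2$.

Letting $x\to\infty$ in Eq. (21) shows that $h(b)\ge0$. The definition of $h$ then gives $-\ln Y\le-2b\operatorname{Re}\xi+h(b)|\xi|^2$, and so

$$
\mathbb EZ\le D_0\equiv-\ln F+h(b)t^2.\tag{D1}
$$

For real $x$ and $Y=1+2bx+x^2$,

$$
Y-1-\ln Y\le\frac{(Y-1)^2}{Y}=\frac{x^2(x+2b)^2}{(x+b)^2+1-b^2}\le\frac{x^2}{1-b^2}.
$$

The last step is the Cauchy–Schwarz inequality. Thus $1+h(b)\le1/(1-b^2)$. This gives $C_q\le p/q$ and, together with $-\ln F\le t^2$, also $D_0\le p\eta/q$.

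The quotient in Eq. (21) extends continuously to $x=0$ and $x=\pm\infty$, jointly in $b\in[0,1)$. Hence $h$ is continuous and $D_0\sim C_q\eta$.

Finally, $\ln Y\le2|\xi|$ and $-\ln Y\le(1-Y)/Y\le2|\xi|/q$. It follows that $\mathbb EZ^2=O(\eta)$, uniformly over measurements.

*Lower bound.* These estimates hold conditionally on any earlier outcomes. Under $H_1$, the total $L=\sum_iZ_i$ is therefore at most $MD_0$ plus a martingale of mean zero and variance $O(M\eta)$. The best decision rule has

$$
P_{\rm err}/P_1=\mathbb E\min\{1,Re^{-L}\}.\tag{D2}
$$

For $M=\lfloor(1-2\kappa)\ln R/D_0\rfloor$, Chebyshev's inequality gives $\Pr[L>(1-\kappa)\ln R]=O(1/\ln R)$. Hence $P_{\rm err}/P_1\to1$, uniformly over strategies.

*Upper bound.* Fix a real $x\ne0$. Measure every photon in the orthogonal basis proportional to $(t/x,1)$ and $(1,-t/x)$. Under $H_1$, we have $\xi=x$ with probability $t^2/(x^2+t^2)$, and $\xi=-t^2/x$ otherwise. Therefore

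$$
\mathbb EZ=p\eta\left[1+\frac{2\sqrt p\,x-\ln(1+2\sqrt p\,x+x^2)}{x^2}\right]+o(\eta).
$$

The coefficient of $\eta$ can be made arbitrarily close to $C_q$. For $M=\lceil(1+2\kappa)\ln R/\mathbb EZ\rceil$, Chebyshev's inequality and Eq. (D2) give $P_{\rm err}/P_1\to0$. This proves the second part of Eq. (20).

*Stein exponent.* At fixed $\eta$, every decision rule satisfies

$$
\beta\ge e^{-M(D_0+\kappa)}\big(1-\alpha-\Pr[L>M(D_0+\kappa)]\big),
$$

where the probability is taken under $H_1$. It tends to zero by the same martingale estimate. Thus $D_{\rm loc}\le D_0\le p\eta/q$, which completes the proof of Eq. (24).
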